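# The Fermi–Pasta–Ulam problem: exact periodic orbits beyond the resonance overlap threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A low frequency normal mode of a nonlinear acoustic chain continues into a $q$-breather, a periodic orbit localized in normal mode space. Perturbation theory suggests two seed wave numbers at which it delocalizes: the resonance overlap value $k_{c2}$, and a much smaller value $k_{c1}$. We prove that $q$-breathers of the chain with fixed ends exist for most frequencies far below $k_{c2}$, uniformly in the chain length, and we determine their spectrum. For the lowest mode they reach total energies of order $1/(N\ln^3N)$ in the $\alpha$-model and $1/(N^{1/3}\ln N)$ in the $\beta$-model, whereas overlap sets in at $N^{-3}$ and $N^{-1}$. Their localization length obeys the $k_{c1}$ scaling, with new constants. For travelling waves we prove this scaling down to a constant multiple of $k_{c1}$.

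## I. INTRODUCTION

Fermi, Pasta and Ulam (FPU) [1] studied the chain

$$H=\sum_{n=0}^N\Big[\frac{p_n^2}{2}+\frac{r_n^2}{2}+\alpha\frac{r_n^3}{3}+\beta\frac{r_n^4}{4}\Big],\qquad r_n=x_{n+1}-x_n,\quad x_0=x_{N+1}=0,\tag{1}$$

and saw that the energy of a long wave stays in a few modes. Below, the *$\alpha$-case* means $\alpha>0$ with arbitrary $\beta$, and the *$\beta$-case* means $\alpha=0$, $\beta>0$.

Izrailev and Chirikov [2] attributed the loss of this localization to overlapping resonances. Shepelyansky [3] applied their criterion to the overtones of a long wave. Flach, Ivanchenko and Kanakov [4] continued single modes into periodic orbits, called $q$-breathers, and computed their spectra perturbatively. Their existence proof uses Lyapunov's theorem and gives no control as $N$ grows.

Flach and Ponno [5] compared these approaches with the resonant normal form. For a seed wave number $k_0$ and an energy density $\epsilon$ they found two candidate thresholds:

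$$k_{c2}\sim\alpha^{1/2}\epsilon^{1/4},\quad k_{c1}\sim\alpha^2\epsilon\quad(\alpha);\qquad k_{c2}\sim(\beta\epsilon)^{1/2},\quad k_{c1}\sim\beta\epsilon\quad(\beta).$$

Their main result is that all three approaches agree on $k_{c2}$. The value $k_{c1}$ comes from extrapolating a leading order formula to $k_0\ll k_{c2}$, where it is uncontrolled. They asked whether this second scaling also occurs in the normal form.

Two lines of rigorous work are relevant. The first controls low frequency initial data for long but finite times [6–8]. The second constructs travelling waves, for which there are no small divisors. Friesecke and Pego [9] obtained solitary waves near the Korteweg–de Vries (KdV) soliton. Friesecke and Mikikits-Leitner [10] obtained periodic waves near a cnoidal wave of fixed modulus, which corresponds to $k_0\sim k_{c2}$. Variational methods give further wave trains, without their spectrum [11].

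With fixed ends, overtones of the orbit resonate with short waves [12]. Karve, Rose and Campbell [13] observed numerically that $q$-breathers consist of solitary waves and bifurcate at these resonances. We know of no published existence theorem for fixed-end $q$-breathers with $k_0\ll k_{c2}$.

Here we prove such a theorem and answer the question of [5]. The fixed point form of the equation follows [9], and the use of the Lamé operator follows [10]. Galerkin truncation with removal of resonant frequencies is the strategy of [14, 15]. The new ingredients are estimates uniform up to the soliton limit, and a proof that resonant eigenvalues move monotonically with the frequency, although the perturbation moves at a comparable rate.

## II. TRANSFORMATION TO NORMAL MODES

Let $E_q$ be the harmonic energy of the mode $\sin(\pi qn/(N+1))$, and let $\epsilon=H/(N+1)$. As in the scaling construction of [16], take $N+1=q_0L$ with integers $q_0,L$, and write

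$$k=k_0=\pi/L,\qquad\omega_j=2|\sin(jk/2)|,\qquad f(r)=\alpha r^2+\beta r^3.$$

We seek $r_n(t)=R(\tau,y_n)$, with $\tau=ckt$ and $y_n=k(n+\frac12)$ mod $2\pi$.

Let $\mathcal X$ be the space of real functions $R(\tau,y_n)$ that are $2\pi$-periodic and square integrable in $\tau$, even in each variable, of zero mean in $n$, and invariant under $(\tau,y)\mapsto(\tau+\pi,y+\pi)$. In the $\beta$-case we also require $R(\tau,y+\pi)=-R(\tau,y)$. The normalized $L^2$ norm is $\|\cdot\|_2$.

The harmonics $e^{i(\ell\tau+jy)}$ are labelled by *sites* $(\ell,j)$ with $0<|j|<L$ and $\ell\equiv j$ mod 2. The equations of motion become

$$dR=\Pi f(R),\qquad d=c^2A-1,\qquad A=k^2\ell^2/\omega_j^2,\tag{2}$$

where $A$ and $d$ are Fourier multipliers and $\Pi$ removes the mean in $n$.

If $R=\sum_{j=1}^{L-1}R_j(\tau)\cos jy$ solves (2), then $x_n=\sum_jR_j\sin(jkn)/\omega_j$ solves (1) for every $q_0$. Only the modes $jq_0$ are excited, and

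$$\epsilon_j:=\frac{E_{jq_0}}{N+1}=\frac14\Big|R_j+\frac{i}{\omega_j}\frac{dR_j}{dt}\Big|^2.\tag{3}$$

## III. THE THRESHOLD PROBLEM

We label the orbits by a decay rate $h>0$ and put $\kappa=k/h$. The two cases use the following notation.

| | $\alpha$-case | $\beta$-case |
|---|---|---|
| overtones $\mathcal I$ | nonzero integers | odd integers |
| profile $\Phi(x)$ | $x/\sinh x$ | $1/\cosh x$ |
| amplitude $\rho$ | $\kappa^2/(4\alpha)$ | $\kappa/\sqrt{6\beta}$ |

Set $B=2\rho h$ and $c^2=1+k^2\Gamma(h)/12$, where $\Gamma$ is the decreasing function given in (7) or (9) below.

Fix $0<\sigma<1$ and $\nu\ge2$. In the $\alpha$-case fix any $h_*>0$. In the $\beta$-case $h_*$ is a sufficiently small constant. All constants depend only on $\alpha,\beta,\sigma,\nu,h_*$.

**Theorem 1 (fixed ends).** *Let $M=4(\nu+12)/\sigma$ and let $L$ be large enough. For all $h$ in*

$$I=\big[Mk^{2/3}\ln(1/k),\ h_*\big],$$

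*outside a set of measure at most $k^\nu$, and for every $q_0$, the chain (1) has a periodic orbit of frequency $ck$. Only modes $jq_0$ with $j\in\mathcal I$ are excited. With*

$$\eta=k^{4/3}/h^2\le(M\ln(1/k))^{-2},$$

*their energies satisfy, at all times,*

$$\big|\sqrt{\epsilon_j}-B\,\Phi(hj)\big|\le CB\Big(\eta\,e^{-\sigma hj}+e^{-\sigma/(2\sqrt\eta)}\Big).\tag{4}$$

*The energy density is*

$$\epsilon=(1+O(\eta))\,B^2\sum_{0<j\in\mathcal I}\Phi(hj)^2.\tag{5}$$

**Theorem 2 (travelling waves).** *There is $\kappa_0>0$ such that, for all $0<h\le h_*$ and all real $0<k\le\kappa_0h$, the infinite chain has a travelling wave $r_n=\sum_{j\in\mathcal I}u_je^{ijk(n+ct)}$ with*

$$|2u_j-B\Phi(hj)|\le CB\kappa^2e^{-\sigma h|j|}.$$

*Its mean energy per particle is $\frac12(1+O(\kappa^2))B^2\sum_{0<j\in\mathcal I}\Phi(hj)^2$. In the $\beta$-case the last term of $\Gamma$ in (9) is omitted.*

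If $kN\in2\pi\mathbb Z$, this wave is a periodic orbit of a ring of $N$ particles. In both theorems the limiting spectrum decays like $e^{-2hj}$, up to a power of $j$. The localization length in wave number is therefore $\xi=k/(2h)$.

## IV. PERIODIC ORBITS OF THE NORMAL FORM

The resonant normal form is KdV in the $\alpha$-case and modified KdV in the $\beta$-case [5, 6]. We use its classical cnoidal waves, written as

$$\phi(\theta)=\sum_{j\in\mathcal I}\phi_je^{ij\theta},\qquad\phi_j=h\Phi(hj).$$

Put $v=h^2\Gamma$ and let $\langle\cdot\rangle$ denote the mean over $\theta$. The complete elliptic integrals with parameter $m$ are $\mathbf K,\mathbf K',\mathbf E$.

### A. $\alpha$-model

Choose $m$ so that $h=\pi\mathbf K'/\mathbf K$. The Fourier series of $\mathrm{dn}^2$ gives $\phi=2\mathbf K'^2[\mathrm{dn}^2(\mathbf K\theta/\pi)-\mathbf E/\mathbf K]$. Hence, for a constant $v$,

$$-h^2\phi''+v\phi=3\phi^2-3\langle\phi^2\rangle.\tag{6}$$

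The first Fourier coefficient of (6) reads $1+\Gamma=6\sum_{a\ge1}a(a+1)[\coth ah-\coth(a+1)h]$. Summation by parts yields

$$\Gamma(h)=-1+24\sum_{a\ge1}\frac{a}{e^{2ah}-1}.\tag{7}$$

Thus $v\to v_0=\pi^2$ as $h\to0$. Poisson summation gives

$$\phi(hX)=-h+\sum_n\Psi(X+2\pi n/h),\qquad\Psi(X)=\tfrac{\pi^2}{2}\,\mathrm{sech}^2(\pi X/2).$$

### B. $\beta$-model

Choose $m$ so that $2h=\pi\mathbf K'/\mathbf K$. Then $\phi=\mathbf K'\sqrt m\,\mathrm{cn}(2\mathbf K\theta/\pi)$, and

$$-h^2\phi''+v\phi=2\phi^3+6\langle\phi^2\rangle\phi,\tag{8}$$

$$\Gamma(h)=(2m-1)(2\mathbf K/\pi)^2+6\sum_{j\in\mathcal I}\mathrm{sech}^2hj.\tag{9}$$

The last terms, included on both sides of (8), account for the counterpropagating wave. Now $v\to v_0=\pi^2/4$, and

$$\phi(hX)=\sum_n(-1)^n\Psi(X+\pi n/h),\qquad\Psi(X)=\tfrac\pi2\,\mathrm{sech}(\pi X/2).$$

In both cases, uniformly for $0<h\le h_*$ and $j\in\mathcal I$,

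$$|v|\le C,\qquad h^2j^2+v\asymp1+h^2j^2,\qquad-\Gamma'(h)\ge1/C.\tag{10}$$

For (7) this holds because $h^2(1+\Gamma)$ is continuous and positive on $[0,h_*]$, and $-\Gamma'=12\sum a^2/\sinh^2ah$. In (9) the first term decreases with $h$ as long as $m>1/2$, and the derivative of the second is of order $-h^{-2}$.

### C. Nondegeneracy

Introduce the weights

$$\mu_0=1,\qquad\mu_a=\frac{h\,e^{-\sigma h|a|}}{(1+h|a|)^2}\quad(a\ne0).$$

Uniformly in $h\le h_*$ they satisfy

$$\mu*\mu\le C\mu,\qquad\sum_{|a|\ge X}\mu_a\le Ce^{-\sigma hX},\qquad\sum|a|\mu_a\le C/h,\qquad\sum_{a\ne0}\mu_a^2\le Ch.\tag{11}$$

For the first bound, note that one of $|i|$ and $|a-i|$ is at least $|a|/2$.

Let $\mathcal E$ be the space of real even functions with Fourier support in $\mathcal I$ and norm $\|u\|=\sup|u_j|/\mu_j$. Then $\|\phi\|\le C$. Let $T_*$ be the multiplier equal to $(h^2j^2+v)^{-1}$ on $\mathcal I$ and to zero elsewhere. The linearizations of (6) and (8) are $1-\mathcal K$, with

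$$\mathcal Ku=T_*(6\phi u)\qquad\text{or}\qquad\mathcal Ku=T_*\big(6\phi^2u+6\langle\phi^2\rangle u+12\langle\phi u\rangle\phi\big).$$

**Lemma 1.** *The operator $1-\mathcal K$ is invertible on $\mathcal E$, uniformly in $0<h\le h_*$.*

*Proof.* By (10) and (11),

$$|(\mathcal Ku)_j|/\mu_j\le C\|u\|/(1+h^2j^2).\tag{12}$$

So $\mathcal K$ is compact, and an a priori bound suffices. Suppose that $h_n\to h_\infty$, $\|u_n\|=1$ and $\|u_n-\mathcal Ku_n\|\to0$. In the $\beta$-case we need only consider $h_\infty=0$. By (12), we obtain a contradiction if, along a subsequence, $(\mathcal Ku_n)_j/h_n\to0$ uniformly on bounded sets of $h_nj$.

*Case $h_\infty>0$.* A subsequence converges coefficientwise to a solution of $u=\mathcal Ku$, and it suffices to show that $u=0$. We have $\mathcal Mu=\text{const}$, where

$$\mathcal M=-h^2\partial_\theta^2+v-6\phi=\mathbf K'^2\big(-\partial_z^2+12m\,\mathrm{sn}^2z-4-4m\big),\qquad z=\mathbf K\theta/\pi.$$

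The additive constant is fixed by $\mathcal M\phi'=0$.

Put $D=1+2m+\sqrt{1-m+4m^2}$. Substitution shows that $\mathrm{dn}\,z\,(1-D\,\mathrm{sn}^2z)$ is an eigenfunction with eigenvalue $\mathbf K'^2(2D-3m-4)>0$ (see also [17]). It has exactly one zero in $(0,\mathbf K)$. By Sturm's theorem, the second even eigenvalue of $\mathcal M$ is therefore positive.

Since $u$ and $\phi$ have zero mean,

$$\langle u\mathcal Mu\rangle=\langle\phi\mathcal Mu\rangle=0,\qquad\langle\phi\mathcal M\phi\rangle=-3\langle\phi^3\rangle<0.$$

The last inequality holds because all $\phi_j$ are positive. If $u\ne0$, then $\mathcal M$ is nonpositive on a two-dimensional space of even functions, which is impossible.

*Case $h_\infty=0$.* The functions $F_n(X)=u_n(h_nX)$ are bounded, together with each derivative. A subsequence converges in $C^2_{\rm loc}$ to an even function $F$. The means $\langle\phi u_n\rangle$ and $\langle\phi^2\rangle$ are $O(h_n)$, so

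$$-F''+v_0F=6\Psi F\qquad\text{or}\qquad-F''+v_0F=6\Psi^2F.$$

The decaying odd function $\Psi'$ solves the same equation. Its Wronskian with $F$ vanishes at infinity, so $F$ is a multiple of $\Psi'$. Since $F$ is even, $F=0$.

Unfolding the Poisson sums now gives, for every $j$,

$$|(\mathcal Ku_n)_j|\le Ch_n\int_{\mathbb R}\Psi|F_n|\,dX+Ch_n^2=o(h_n).\qquad\square$$

## V. CONTINUATION TO THE LATTICE

### A. The core of the $q$-breather

Let $h\in I$ and $J=\lceil k^{-2/3}\rceil$. Then

$$\eta^{-1/2}\le hJ\le2\eta^{-1/2},\qquad\kappa^2J\le2\eta,\qquad3J<L.$$

Moreover $\eta\to0$ uniformly on $I$ as $L\to\infty$.

We first treat $y$ as a continuous variable and write

$$U=\sum U_{a,b}\,e^{ia(\tau+y)+ib(\tau-y)},\qquad\|U\|=\sup\frac{|U_{a,b}|}{\mu_a\mu_b}.$$

Thus $\ell=a+b$ and $j=a-b$. By (11), $\|UV\|\le C\|U\|\|V\|$ and $\sup|U|\le C\|U\|$. We work with real functions that are even in each variable, with $a+b$ odd in the $\beta$-case.

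The sites with $ab=0$ form the *axes*, which carry the overtones of the two travelling waves. The *core* is

$$\Lambda=\{|a|+|b|\le J,\ a\neq b\}=\{\max(|\ell|,|j|)\le J,\ j\ne0\},$$

and $P$ is the projection onto it.

Put $R=\rho U$ and $g(U)=12f(\rho U)/(\kappa^2\rho)$. In the $\alpha$-case, $g=g_0+O(\kappa^2)U^3$ with $g_0=3U^2$. In the $\beta$-case, $g=g_0=2U^3$. The truncated equation $dR=Pf(R)$ becomes

$$U=Tg(U),\qquad T=\frac{\kappa^2}{12}\,d^{-1}P.\tag{13}$$

Define $e_j$ by $1+e_j=c^2k^2j^2/\omega_j^2$. For $k|j|\le1$, Taylor expansion gives

$$12e_j/\kappa^2=h^2j^2+v+O\big(\kappa^2(1+h^2j^2)^2\big).\tag{14}$$

On the axes $d=e_j$. Off the axes, in $\Lambda$, we have

$$j^2d=\ell^2-j^2+e_j\ell^2,\qquad|e_j|\le\frac1{2J},\qquad|\ell^2-j^2|\ge|\ell|+|j|\ge\frac{\ell^2+j^2}J.$$

Therefore

$$|d|\ge\frac{\ell^2+j^2}{2Jj^2}\qquad\text{at the off-axis sites of }\Lambda.\tag{15}$$

Let $T_*$ act as before on each axis, and as zero off the axes. On the axes in $\Lambda$, (10) and (14) give $|T-T_*|\le C\kappa^2$. On the axes outside $\Lambda$, $|T_*|\le C(hJ)^{-2}$. Off the axes, (15) gives $|T|\le\kappa^2J/6$. Altogether,

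$$\|T-T_*\|\le C\eta.$$

By (6) or (8), the function $U^*=\phi(\tau+y)+\phi(\tau-y)$ satisfies $U^*=T_*g_0(U^*)$ exactly.

**Lemma 2.** *Equation (13) has a solution with $\|U-U^*\|\le C\eta$ and $\|(1-Tg'(U))^{-1}\|\le C$. The function $R^0=\rho U$ is analytic in $s=c^2$.*

*Proof.* The operator $G=1-T_*g_0'(U^*)$ is block triangular. Its diagonal blocks are $1-\mathcal K$ on the axes and the identity on the remaining sites. Lemma 1 gives $\|G^{-1}\|\le C$.

The map $U\mapsto U-G^{-1}(U-Tg(U))$ displaces $U^*$ by $O(\eta)$, and its derivative is $O(\eta+\|U-U^*\|)$. It therefore contracts a ball of fixed radius around $U^*$. This gives existence, uniqueness in that ball, and both bounds.

By (10), $s$ can replace $h$ as parameter. The system $dR=Pf(R)$ is finite and polynomial in $(s,R)$, and $\Lambda$ does not depend on $h$. Analyticity follows from the implicit function theorem and uniqueness. $\square$

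We have $\|f'(R^0)\|\le C\kappa^2$. The core operator $\mathcal L_\Lambda=P(d-f'(R^0))P$ has inverse $12\kappa^{-2}(1-Tg'(U))^{-1}T$, so

$$\|\mathcal L_\Lambda^{-1}\|\le C\kappa^{-2}.\tag{16}$$

This bounds the spectral radius of a symmetric matrix, so (16) also holds in $L^2$. Since $3J<L$, restriction to the points $y_n$ changes neither $Pf(R^0)$ nor $\mathcal L_\Lambda$.

### B. Travelling waves: proof of Theorem 2

For a travelling wave $u=\rho U$, the equation is $U=Tg(U)$ in $\mathcal E$, with

$$T_j=\frac{\kappa^2}{12}\,\frac{\omega_j^2}{c^2k^2j^2-\omega_j^2}\qquad(j\in\mathcal I).$$

When $k|j|$ is below a small constant, (14) gives $|T_j-T_{*j}|\le C\kappa^2$. Otherwise $\omega_j/(k|j|)$ stays away from 1, and both multipliers are $O(\kappa^2)$. No truncation is needed.

In the $\beta$-case we omit the mean value terms from (8), from $v$ and from $\mathcal K$. These terms are $O(h)$, so Lemma 1 still holds. The contraction argument of Lemma 2 then gives $\|U-\phi\|\le C\kappa^2$.

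The Fourier coefficients of the momentum have modulus $\omega_j|u_j+f(u)_j|/(ck|j|)$, and $\omega_j/(ck|j|)=1+O(\kappa^2(1+h^2j^2))$. Hence the mean kinetic and potential energies both equal $\frac12(1+O(\kappa^2))\rho^2\sum_{j\in\mathcal I}\phi_j^2$. $\square$

## VI. RESONANCES IN THE TAIL

With fixed ends, $d$ can vanish outside the core. We must therefore invert

$$\mathcal L=sA-1-\Pi f'(R^0)$$

on $\mathcal X$. This operator is self-adjoint with compact resolvent, and

$$\partial_s\mathcal L=A-\Pi W,\qquad W=f''(R^0)\,\partial_sR^0.$$

On resonant sites $A$ is close to 1, but $W$ is also of order one. We show that $W$ is nevertheless small on the resonant eigenfunctions.

### A. Motion of small eigenvalues

Put $\lambda_0=k^{\nu+5}$, and write $(\cdot,\cdot)$ for the scalar product of $\mathcal X$.

**Lemma 3.** *If $\mathcal L\psi=\lambda\psi$ with $\|\psi\|_2=1$ and $|\lambda|\le\lambda_0$, then $(\partial_s\mathcal L\,\psi,\psi)\ge\frac12$.*

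*Proof.* The eigenvalue equation gives $\|d\psi\|_2\le C\kappa^2$, and hence $(A\psi,\psi)=1+O(\kappa^2)$. It remains to show that $|(W\psi,\psi)|\le\frac14$. Put $\zeta=\eta^{1/4}$.

*Step 1: the form of $W$.* Differentiating $dR^0=Pf(R^0)$ gives $\mathcal L_\Lambda\partial_sR^0=-AR^0$. Also $sAR^0=R^0+Pf(R^0)$ has norm $O(\rho)$. By (16),

$$\|\partial_sR^0\|\le C\rho/\kappa^2,\qquad\|d\,\partial_sR^0\|\le C\rho.$$

By (15), the off-axis part of $\partial_sR^0$ has norm at most $CJ\rho\le C\eta\rho/\kappa^2$. Thus $\|W\|\le C$, and more precisely:

- In the $\alpha$-case, $W=2\alpha\,\partial_sR^0+O(\kappa^2)$. Up to a remainder of norm $O(\eta)$, it is supported on the axes and vanishes at the origin.
- In the $\beta$-case, $W=6\beta R^0\partial_sR^0$. Both factors have zero mean, so (11) gives $|W_{0,0}|\le Ch$.

*Step 2: $\psi$ lives on resonant tail sites.* Let $\chi$ be a multiplier depending on $\max(|\ell|,|j|)$. It equals 1 up to $J/2$, vanishes beyond $J$, and is linear in between.

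Multiplication by the harmonic $(a,b)$ changes the argument of $\chi$ by at most $|a|+|b|$, with $j$ taken modulo $2L$. By (11), the commutator of $\chi$ with $f'(R^0)$ therefore has $L^2$ operator norm at most $C\kappa^2/(hJ)$. Now

$$\mathcal L_\Lambda\chi\psi=\lambda\chi\psi+P[\chi,f'(R^0)]\psi,$$

so (16) gives $\|\chi\psi\|_2\le C\zeta^2$. Define

$$S=\{(\ell,j):\ \max(|\ell|,|j|)>J/2,\ \ |d|\le\kappa^2/\zeta\},$$

and let $\psi_S$ be the part of $\psi$ supported on $S$. Since $\|d\psi\|_2\le C\kappa^2$, we obtain $\|\psi-\psi_S\|_2\le C\zeta$.

*Step 3: $S$ is thin in the directions of the axes.* On $S$,

$$\big|ck|\ell|-\omega_j\big|\le\kappa^2\omega_j/\zeta,\qquad\kappa^2/\zeta\le\zeta^3.$$

It follows that $\omega_j\ge kJ/4$ and $|\ell|\ge J/4$. In particular $\kappa\le4\zeta^2\omega_j$.

Suppose that $(\ell,j)$ and $(\ell+a,j\pm a)$ both lie in $S$, with $|a|\le J/8$. Then $\ell$ and $\ell+a$ have the same sign. Between the two sites, $\omega$ stays in $[\omega_j/2,3\omega_j/2]$, and its derivative in $j$ has modulus

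$$k\sqrt{1-\omega^2/4}\le k(1-\omega_j^2/32).$$

Subtracting the two resonance conditions gives

$$k|a|\,\big(c-1+\omega_j^2/32\big)\le\tfrac52\kappa^2\omega_j/\zeta.$$

Since $|c-1|\le C\kappa^2\le C\eta\,\omega_j^2$, we conclude that

$$h|a|\le C\kappa/(\zeta\omega_j)\le C\zeta.$$

Now take any site $\mathbf n$ and a direction $\mathbf e=(1,\pm1)$. The integers $a$ with $|a|\le J/16$ and $\mathbf n+a\mathbf e\in S$ lie in an interval of length $C\zeta/h$. If $\mathbf n\in S$, one of them is $a=0$. Each nonzero one has $\mu_a\le h$, and (11) controls $|a|>J/16$. Hence

$$\sum_{a\ne0:\ \mathbf n+a\mathbf e\in S}\mu_a\le C\zeta+h\,\mathbf 1_{\mathbf n\notin S}.\tag{17}$$

*Step 4: the Schur test.* The norm of $W$ restricted to $S$ is bounded by the largest absolute row sum of its matrix. By (17), the axis coefficients of $W$ away from the origin contribute $O(\zeta)$. In the $\alpha$-case the remainder contributes $O(\eta)$.

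In the $\beta$-case the origin contributes $O(h)$. For the terms with $ab\neq0$, apply (17) in $a$ at fixed $b$ and then sum $\mu_b$. They contribute $O(\zeta+h)$.

Together with Step 2, this gives $|(W\psi,\psi)|\le C\zeta$ in the $\alpha$-case and $|(W\psi,\psi)|\le C(\zeta+h)$ in the $\beta$-case. The last constant does not grow when $h_*$ is decreased. Taking $h_*$ small in the $\beta$-case, and then $L$ large, proves the lemma. $\square$

### B. The exact orbit

The family $\mathcal L(s)$ is analytic and has a fixed domain. By the Rellich–Kato theorem [18, Ch. VII], its ordered eigenvalues are continuous and piecewise analytic, with derivatives $(\partial_s\mathcal L\,\psi,\psi)$.

By Lemma 3, each eigenvalue can cross $[-\lambda_0,\lambda_0]$ only upwards. It does so at most once, over an $s$-interval of length at most $4\lambda_0$.

Since $\mathcal L\ge sA-2$, the min–max principle shows that at most $CL^2$ eigenvalues are involved. Also $|ds/dh|\ge k^2/C$ by (10). After removing a set of $h$ of measure $Ck^{-4}\lambda_0\le k^\nu$, the operator $\mathcal L^{-1}$ has $L^2$ norm at most $1/\lambda_0$.

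Put $\|Z\|_*=\|Z\|_2+\|\partial_\tau^2Z\|_2$. From $\ell^2\le4k^{-2}A$ and the Sobolev inequality in $\tau$,

$$\|\mathcal L^{-1}F\|_*\le Ck^{-\nu-7}\|F\|_2,\qquad\sup|Z|\le Ck^{-1/2}\|Z\|_*.$$

The function $R=R^0+Z$ solves (2) exactly when

$$Z=\mathcal L^{-1}\Big[(\Pi-P)f(R^0)+\Pi\big(f(R^0+Z)-f(R^0)-f'(R^0)Z\big)\Big].\tag{18}$$

Let $\delta=e^{-\sigma/\sqrt\eta}$. The definitions of $I$ and $M$ give $\delta^{1/4}\le k^{\nu+12}$. The first term in the bracket involves only $|a|+|b|>J$, so its $L^2$ norm is at most $Ce^{-\sigma hJ}\le C\delta$.

On the ball $\|Z\|_*\le\delta^{3/4}$, the right side of (18) has Lipschitz constant at most $Ck^{-\nu-8}\delta^{3/4}$. Its value at $Z=0$ has norm at most $Ck^{-\nu-7}\delta$. It is therefore a contraction of this ball, and its fixed point gives the periodic orbit.

### C. The mode energies

We evaluate (3) in three parts.

The axis part of $R^0_j$ is $4\rho U_{j,0}\cos j\tau$, with $U_{j,0}=\phi_j+O(\eta\mu_j)$. We also have

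$$ckj/\omega_j=1+O(\kappa^2(1+h^2j^2)),\qquad(1+h^2j^2)\phi_j\le C\mu_j.$$

This part alone gives $\sqrt{\epsilon_j}=2\rho\phi_j+O(\rho\eta\mu_j)$, and $2\rho\phi_j=B\Phi(hj)$.

Off the axes, (13) and (15) imply $(1+|\ell/j|)|U_{a,b}|\le C\eta\mu_a\mu_b$. Summing over $a-b=j$ with (11) changes $\sqrt{\epsilon_j}$ by $O(\rho\eta\mu_j)$.

Finally, $Z$ changes $\sqrt{\epsilon_j}$ by at most $C\delta^{3/4}\le CB\delta^{1/2}$, since $B\ge k^2/C$. This proves (4).

To obtain (5), sum the squares and use $\sum\Phi(hj)^2\asymp1/h$. The term $\delta^{1/2}$ is negligible in this sum, and the anharmonic energy has relative size $O(\kappa^2)$. Theorem 1 is proved. $\square$

## VII. LOCALIZATION PROPERTIES

### A. $\alpha$ FPU

With $\gamma=e^{-2h}=e^{-k_0/\xi}$, relation (5) becomes

$$\frac{\alpha^2\epsilon}{k_0^4}=(1+O(\eta))\sum_{j\ge1}\frac{j^2\gamma^j}{(1-\gamma^j)^2}.\tag{19}$$

The master function of [5] is obtained by dropping the denominators, which is justified only for small $\gamma$. For $k_0\ll k_{c2}$, that is $h\to0$, the sum is asymptotic to $\pi^2/(24h^3)$. Hence

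$$\xi\simeq\Big(\frac{3\alpha^2\epsilon}{\pi^2k_0}\Big)^{1/3}.\tag{20}$$

This confirms the exponent predicted in [5] and corrects its prefactor by $(6/\pi^2)^{1/3}$.

The lower end of $I$ corresponds to $\alpha^2\epsilon\asymp k_0^2/\ln^3(1/k_0)$, whereas overlap occurs at $\alpha^2\epsilon\asymp k_0^4$.

### B. $\beta$ FPU

Here (5) reads

$$\frac{3\beta\epsilon}{2k_0^2}=(1+O(\eta))\sum_{j=1,3,\dots}\mathrm{sech}^2hj,\qquad\text{so that}\qquad\xi\simeq\frac{3\beta\epsilon}{2k_0}\quad(h\to0).\tag{21}$$

The prefactor is four times the one stated in [5].

The lower end of $I$ corresponds to $\beta\epsilon\asymp k_0^{4/3}/\ln(1/k_0)$, whereas overlap occurs at $\beta\epsilon\asymp k_0^2$.

### C. Comments

The excluded set is so small that every energy density in these ranges is attained up to a factor $1+O(\eta)$. For $q_0=1$, the largest orbits share their energy among a number of modes of order $N^{2/3}/\ln N$.

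The $k_{c1}$ scaling does occur in the normal form. It belongs to the soliton limit of the cnoidal waves, in which the energy of a whole wavelength collects into pulses of width $1/\xi$. The phases of the overtones are then locked, so the random phase estimate leading to $k_{c2}$ in [5] does not apply.

For travelling waves, (20) and (21) hold with $\epsilon$ replaced by $2\epsilon$, up to a relative error $O(h+\kappa^2)$. Theorem 2 covers all $\xi\le\kappa_0/2$, which for small $h$ means $k_0\ge Ck_{c1}$. At that point $\xi$ is a fixed fraction of the Brillouin zone. Along this family, therefore, $\xi\to0$ exactly when $k_0/k_{c1}\to\infty$.

With fixed ends, the first tail resonance $(j-2)ck=\omega_j$ lies at a wave number $jk$ of order $k_0^{1/3}$. The condition $\eta\ll1$ says that the core has not reached it. Up to the logarithm, this is where the range of Theorem 1 ends.

## VIII. CONCLUSIONS

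The scale $k_{c2}$ marks a crossover for $q$-breathers from a nearly pure mode to a train of solitons. Exact localized orbits exist far beyond it, in arbitrarily long chains, and their spectrum depends only on intensive quantities. Their localization length follows the $k_{c1}$ scaling, with the constants given in (20) and (21).

Several questions remain open. For fixed ends we have not covered the range between the lower end of $I$ and $k_{c1}$, nor seeds with $q_0\nmid N+1$. In the $\beta$-case we have not covered $k_0$ above a small multiple of $k_{c2}$. We do not claim that our orbits join the Lyapunov branch continuously across the excluded resonances. Their stability, and the relaxation times of the single-mode FPU trajectory, are not addressed.
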